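\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}{Construction}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tdp}{\textsc{Temporally Disjoint Paths}\xspace}
\newcommand{\tdw}{\textsc{Temporally Disjoint Walks}\xspace}
\newcommand{\both}{\textsc{Temporally Disjoint (Paths/Walks)}\xspace}
\newcommand{\gt}{\textsc{Grid Tiling with}~$\le$\xspace}
\newcommand{\clique}{\textsc{Clique}\xspace}
\newcommand{\pc}{\operatorname{pc}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\cqed}{\hfill$\diamond$}

\title{Temporally Disjoint Paths and Walks: A Complete Classification\\ for Graph Classes Closed Under Topological Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

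\begin{document}
\maketitle

\begin{abstract}
Two paths or walks in a temporal graph are temporally disjoint if they never occupy a vertex simultaneously. Kunz, Molter, and Zehavi [IJCAI~'23] asked which underlying graphs allow a small number of source-sink pairs to be connected efficiently by such paths or walks. We answer this question for every graph class closed under topological minors, in both the strict and the non-strict model.

With the number of pairs as the parameter, the path version is fixed-parameter tractable if the number of paths between any two vertices is bounded in the class. Otherwise it is W[1]-hard: it lies in XP if the treewidth is bounded, and it is NP-hard for two pairs if not. The walk version is fixed-parameter tractable if all connected components are subdivisions of graphs of bounded size, and W[1]-hard otherwise. In particular, both versions are W[1]-hard on graphs of bandwidth and cutwidth two, which settles an open question of Kunz et al.
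\end{abstract}

\section{Introduction}
Connecting given vertex pairs by disjoint paths is a classical task in algorithmic graph theory. In undirected graphs it is fixed-parameter tractable with respect to the number of pairs~\cite{RS95}. Klobas et al.~\cite{Klobas} transferred the task to temporal graphs, whose edges are available only at specified time steps. Each pair in a multiset $S$ now stands for an agent that travels from its source to its sink, and several agents may use a vertex as long as they do so at different times. In \tdp an agent may not return to a vertex, while in \tdw it may. Both problems model multi-agent path finding (MAPF) in a network that changes predictably.

Restricting only the underlying graph, which consists of all edges that are ever available, helps very little. Both problems are NP-hard on paths~\cite{Klobas}, and on stars they are W[1]-hard for the number of vertices~\cite{KMZ}. Kunz, Molter, and Zehavi~\cite{KMZ} therefore studied which underlying graphs make the problems fixed-parameter tractable with respect to $|S|$. We determine the boundary for all classes closed under topological minors, which include all minor-closed classes.

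\subparagraph{Related Work.}
Klobas et al.~\cite{Klobas} proved that \tdp is NP-hard for $|S|=2$ in general and fixed-parameter tractable for $|S|$ on forests. They also proved that \tdw is W[1]-hard and in XP for $|S|$. Kunz et al.~\cite{KMZ} obtained four results involving $|S|$, all in the strict model, where an agent moves at most once per time step. The path version is W[1]-hard for $|S|$ plus the vertex cover number, and fixed-parameter tractable for $|S|$ plus the feedback edge number. The walk version is W[1]-hard for $|S|$ on stars, and fixed-parameter tractable on paths. They asked about $|S|$ plus cutwidth or bandwidth, and conjectured that their results carry over to the non-strict model. We know of no later improvement of these four results.

Subsequent work has considered disjoint walks with waiting-time constraints~\cite{ILMS} and temporal path covers~\cite{Cioni}. In static graphs, MAPF with a deadline is W[1]-hard for the number of agents plus the maximum degree~\cite{Fior}. A variant in which agents disappear at their targets is W[1]-hard for the number of agents on subcubic graphs~\cite{BEFG}.

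\subparagraph{Our Contribution.}
Let $\C$ be a class of underlying graphs closed under topological minors, and let the parameter be $|S|$. For \tdp we prove a trichotomy (Theorem~\ref{thm:paths}).
\begin{itemize}
\item If the number of paths between any two vertices is bounded in $\C$, then the problem is fixed-parameter tractable.
\item If this number is unbounded but the treewidth is bounded, then it is W[1]-hard and in XP.
\item If the treewidth is unbounded, then it is NP-hard for $|S|=2$.
\end{itemize}
For \tdw we prove a dichotomy (Theorem~\ref{thm:walks}).
\begin{itemize}
\item If all components of graphs in $\C$ are subdivisions of graphs of bounded size, then the problem is fixed-parameter tractable.
\item Otherwise it is W[1]-hard. Moreover, the exponent $O(|S|)$ of the known XP-algorithm cannot be reduced to $o(|S|)$ unless $k$-\clique can be solved in $f(k)\cdot n^{o(k)}$ time.\footnote{We phrase this in terms of \clique and make no use of the Exponential Time Hypothesis, whose refutation has recently been claimed; see~\cite{DL}.}
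\end{itemize}
Three of the hardness results behind the classification are of separate interest.
\begin{itemize}
\item Both problems are W[1]-hard on graphs of bandwidth two and cutwidth two (Theorem~\ref{thm:line}).
\item \tdp is W[1]-hard on graphs of vertex cover number two (Theorem~\ref{thm:vc}).
\item \tdp is NP-hard for two agents on planar graphs of maximum degree three (Theorem~\ref{thm:planar}).
\end{itemize}
Lowering any of these constants gives a case that is fixed-parameter tractable by~\cite{Klobas,KMZ}. Our theorems strengthen each of the four results of Kunz et al.\ listed above. They hold in both models, so they also confirm the conjecture for these four results.

\section{Preliminaries and Problem Definition}
We write $[a,b]$ for the set of integers from $a$ to $b$, and $[b]=[1,b]$. Graphs are finite, simple, and undirected. A \emph{temporal graph} $\TG=(V,(E_t)_{t\in[T]})$ has \emph{underlying graph} $G=(V,\bigcup_t E_t)$ and size $|\TG|=|V|+T+\sum_t|E_t|$. If $e\in E_t$, then $t$ is a \emph{label} of $e$.

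A \emph{temporal walk} is a sequence of \emph{transitions} $(v_{i-1},v_i,t_i)$, $i\in[\ell]$, with $\{v_{i-1},v_i\}\in E_{t_i}$. The \emph{strict} model requires $t_1<\dots<t_\ell$, and the \emph{non-strict} model requires $t_1\le\dots\le t_\ell$. The walk is a \emph{temporal path} if the $v_i$ are distinct. For $i\in[0,\ell]$, its $i$-th \emph{visit} \emph{occupies} $v_i$ during $[t_i,t_{i+1}]$, where $t_0=t_1$ and $t_{\ell+1}=t_\ell$. Two walks are \emph{temporally disjoint} if they never occupy the same vertex at the same time.

\begin{center}\fbox{\begin{minipage}{0.93\textwidth}
\both\\[4pt]
\begin{tabular}{@{}lp{0.82\textwidth}@{}}
Input: & A temporal graph $\TG$ and a multiset $S$ of vertex pairs $(s,z)$ with $s\ne z$.\\
Question: & Can one choose a temporal (path/walk) from $s$ to $z$ for each $(s,z)\in S$ so that any two of them are temporally disjoint?
\end{tabular}
\end{minipage}}\end{center}

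We call the elements of $S$ \emph{agents}, and their sources and sinks \emph{terminals}. A problem \emph{on} a graph class is its restriction to underlying graphs from that class. \emph{All theorems below hold in both models.} For FPT, XP, and W[1] we refer to~\cite{Cygan}.

A graph $H$ is a \emph{topological minor} of $G$ if some subdivision of $H$ is a subgraph of $G$. The \emph{path count} $\pc(G)$ is the largest number of paths joining two vertices of $G$. A \emph{branch vertex} is a vertex of degree at least three. The \emph{branching} $\br(G)$ is the maximum, over the components of $G$, of the degree sum of the branch vertices in the component. A connected graph has at most $\br(G)+2$ vertices of degree one. Hence a class has bounded branching exactly if its components are subdivisions of graphs of bounded size.

Besides stars and the graphs $K_{2,n}$, we need three families.
\begin{itemize}
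\item The \emph{comb} of order $n$ is an $n$-vertex path with a leaf attached to each vertex.
\item The \emph{fan} of order $n$ is an $n$-vertex path together with one vertex adjacent to all its vertices.
\item The \emph{necklace} of order $n$ is a path $v_1\dots v_{2n}$ together with, for each $i\in[n]$, a vertex adjacent to $v_{2i-1}$ and $v_{2i}$.
\end{itemize}

\section{Hardness of \both}
We reduce from SAT, from the W[1]-hard problem \clique, and from \gt~\cite{MS}. An instance of the last problem consists of nonempty sets $A_{i,j}\subseteq[n]^2$ for $i,j\in[k]$. It asks for pairs $(a_{i,j},b_{i,j})\in A_{i,j}$ with $a_{i,j}\le a_{i+1,j}$ for $i<k$ and $b_{i,j}\le b_{i,j+1}$ for $j<k$. There is a polynomial-time reduction from \clique to this problem in which $k$ is linear in the clique size~\cite[Section~14.4.1]{Cygan}.

Several constructions specify a temporal graph as a \emph{list} of edges, whose $t$-th entry is the only edge in $E_t$. For such graphs we may assume that solutions are strict. Indeed, deleting a closed subwalk that takes place within a single time step never makes a walk occupy anything new. A \emph{blocker} at a vertex $c$ is an agent whose terminals are two new leaves at $c$. Its source edge and its sink edge appear once each, consecutively and in this order. No other agent can wait at $c$ across these two time steps.

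\subsection{Parameterized Hardness on Combs and Necklaces}
We begin with the question about bandwidth and cutwidth. Listing each additional vertex of a comb or necklace directly after its first neighbor on the path shows that both widths are at most two on these graphs.

\begin{theorem}\label{thm:line}
\tdw on subgraphs of combs and \both on subgraphs of necklaces are W[1]-hard with respect to $|S|$. In each case, \gt reduces to the problem in polynomial time with $|S|=2k$.
\end{theorem}

We send $k$ agents in each direction along a single track. Two opposing agents can pass each other only at a siding, and the place and time of that siding record how late both of them are. Since lost time cannot be recovered, the delays satisfy the tiling inequalities. Using one path per row and column of a tiling follows Chitnis's reduction for planar acyclic digraphs~\cite{Chitnis}.

\begin{construction}\label{con:line}
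Fix $\varepsilon\in\{0,1\}$. Let $K=20(n+k)$, $w=2K^2(n+1)\le K^3/10$, and $T=(2k+2)K^3$. Create a path $v_{-T}\dots v_T$, and give the edge $e_y=\{v_y,v_{y+1}\}$ all labels $\tau\in[T]$ with $\tau\equiv y\pmod 2$. For all $i,j\in[k]$ and $(a,b)\in A_{i,j}$, set
\[
r=K^3j+Ka+4i,\qquad \ell=K^3i+K^2b,\qquad x=\ell-r,\qquad t=\ell+r .
\]
Add a vertex $u$, the \emph{siding} for $(i,j,a,b)$. Give $\{v_x,u\}$ the label $t-2$ and $\{u,v_{x+\varepsilon}\}$ the label $t+2$. The agents are
\[
R_j=(v_{-2K^3j},\,v_{T-2K^3j-w})\quad\text{and}\quad L_i=(v_{2K^3i},\,v_{2K^3i+w-T})\qquad (i,j\in[k]).
\]
This completes the instance.\cqed
\end{construction}

For every siding, $x$ and $t$ are even, $t-x=2r$, $t+x=2\ell$, and
\begin{equation}\label{eq:place}
0<x-K^3(i-j)<w,\qquad 0<t-K^3(i+j)<w .
\end{equation}
The residues of $x$ modulo $K$, $K^2$, and $K^3$ successively determine $i$, $a$, and $b$, and then $x$ determines~$j$. Different sidings thus have different values of $x$. So the underlying graph is a subgraph of a comb if $\varepsilon=0$, and of a necklace if $\varepsilon=1$. Define the \emph{position} of $v_y$ to be $y$ and the position of a siding to be its value $x$.

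\begin{lemma}\label{lem:speed}
If a non-strict temporal walk occupies position $y$ at time $\tau$ and position $y'$ at time $\tau'$, then $|y-y'|\le|\tau-\tau'|+1$. In particular, whenever a walk for $R_j$ or $L_i$ occupies position $y$ at time $\tau$, we have, respectively,
\begin{equation}\label{eq:band}
0\le \tau-y-2K^3j\le w+1\qquad\text{or}\qquad 0\le \tau+y-2K^3i\le w+1 .
\end{equation}
\end{lemma}
\begin{proof}
A transition either keeps the position, or moves between positions $p$ and $p+1$ at a time congruent to $p$ modulo two. Between the two visits, the walk crosses the $|y-y'|$ gaps between $y$ and $y'$ in order. The times of these crossings lie between $\tau$ and $\tau'$ and alternate in parity, so they are distinct. For~\eqref{eq:band}, apply this bound to the source and the sink, both of which are occupied at times in $[T]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
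Construction~\ref{con:line} takes polynomial time. We show that a tiling yields a strict solution, consisting of paths if $\varepsilon=1$, and that any solution by non-strict walks yields a tiling.

$(\Rightarrow)$ Given a tiling, let $r_{i,j},\ell_{i,j},x_{i,j},t_{i,j}$ be the numbers of the siding for $(i,j,a_{i,j},b_{i,j})$. By~\eqref{eq:place}, $x_{i,j}$ increases with $i$ and decreases with $j$, in steps of at least $K^3-w$. It also lies strictly between the terminals of $R_j$ and strictly between those of $L_i$.

Agent $R_j$ moves to the right. It crosses $e_y$ at time $y+2r_{i,j}-2$, where $i$ is least with $y<x_{i,j}$, and at time $y+2K^3j+w$ if there is no such $i$. It reaches $v_{x_{i,j}}$ at time $t_{i,j}-3$ and then passes through the siding, skipping $e_{x_{i,j}}$ if $\varepsilon=1$. Its next move after leaving the siding is at time at least $t_{i,j}+6$, because $r_{i+1,j}\ge r_{i,j}+4$ and $2K^3j+w\ge 2r_{k,j}+6$.

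Agent $L_i$ moves to the left. It crosses $e_y$ at time $2\ell_{i,j}-y$, where $j$ is least with $y\ge x_{i,j}-1$, and $j=k$ if there is no such $j$. These times increase because $\ell_{i,j}\le\ell_{i,j+1}$. All times used by the agents lie in $[T]$ and have the required parity.

Agents with the same direction are temporally disjoint by~\eqref{eq:band}. Consider $R_j$ and $L_i$, and write $x=x_{i,j}$ and $t=t_{i,j}$. Before its stay in this siding, $R_j$ occupies only positions at most $x$, at times at most $t-2$. Afterwards it occupies only positions at least $x$, at times at least $t+2$. Agent $L_i$ enters no siding. It occupies positions at most $x$ only from time $t$ on, and positions at least $x$ only until time $t+1$. Hence the two are temporally disjoint.

$(\Leftarrow)$ Fix $i$ and $j$. By~\eqref{eq:band}, both $R_j$ and $L_i$ start by time $w+1$ and finish no earlier than $T-w$. Also by~\eqref{eq:band}, at time $w+1$ agent $R_j$ occupies only negative positions and $L_i$ only positive ones, while at time $T-w$ the reverse holds. The positions that a walk occupies at one time form an interval, and its intervals at consecutive times overlap. So the two agents occupy a common position $x_{i,j}$ at some time $\tau_{i,j}$.

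One of them must then be in a siding at this position, so the time $t$ of that siding satisfies $|t-\tau_{i,j}|\le2$. Writing $r_{i,j}$ and $\ell_{i,j}$ for its other numbers, we get
\[
|\tau_{i,j}-x_{i,j}-2r_{i,j}|\le 2,\qquad |\tau_{i,j}+x_{i,j}-2\ell_{i,j}|\le 2 .
\]
Comparison with~\eqref{eq:band} shows that the siding has indices $i$ and $j$. It therefore specifies a pair $(a_{i,j},b_{i,j})\in A_{i,j}$. By~\eqref{eq:place}, $\tau_{i,j}$ increases with both indices. Lemma~\ref{lem:speed} applied to $R_j$ now gives $2r_{i,j}\le 2r_{i+1,j}+5$, that is, $2K(a_{i,j}-a_{i+1,j})\le13$. Applied to $L_i$, it gives $2\ell_{i,j}\le2\ell_{i,j+1}+5$. Thus $a_{i,j}\le a_{i+1,j}$ and $b_{i,j}\le b_{i,j+1}$.
\end{proof}

\subsection{Hardness of \tdp}
The reduction of Kunz et al.~\cite{KMZ} for the vertex cover number produces a cover whose size grows with~$|S|$. We show that two vertices suffice.

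\begin{theorem}\label{thm:vc}
\tdp on subgraphs of the graphs $K_{2,n}$ is W[1]-hard with respect to $|S|$.
\end{theorem}

As in~\cite{KMZ}, a value is encoded by a short time window in which a central vertex is left free. Here the two ends of the window are controlled by different agents, and a cycle of inequalities keeps the window short.

\begin{construction}\label{con:vc}
Let $(H,k)$ be an instance of \clique with $V(H)=[n]$. Create two \emph{hubs} $c_0,c_1$. The edge list consists of \emph{phases} $(i,h)\in[k]\times[4]$ in lexicographic order, and the hub of phase $(i,h)$ is $c_{h\bmod 2}$. Apart from blockers, each agent has a start phase, an end phase, and a relation on $[n]$.
\begin{itemize}
\item For $i\in[k]$ and $h\in[3]$, a \emph{gate} leads from $(i,h)$ to $(i,h+1)$. Its relation is equality.
\item For $i\in[k]$, a \emph{probe} leads from $(i,1)$ to $(i,4)$. Its relation is equality.
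\item For $i<j$, a \emph{probe} leads from $(i,2)$ to $(j,3)$. Its relation is adjacency in $H$.
\end{itemize}
The two phases of an agent have different hubs. Its source is a new leaf at the start hub, and its sink is a new leaf at the end hub. For each pair $(a,b)$ in its relation, it owns a vertex adjacent to both hubs. We call the edge from this vertex to the start hub \emph{departure} $(a,b)$, and the other edge \emph{arrival} $(a,b)$.

A phase lists the source edge of the gate starting there, then \emph{slots} $1,\dots,n$, then the sink edge of the gate ending there, and finally a blocker at its hub. Slot $a$ lists, in this order:
\begin{enumerate}
\item departure $(a,a)$ of the gate starting in this phase;
\item for each probe starting in this phase, its source edge followed by its departures $(a,\cdot)$;
\item for each probe ending in this phase, its arrivals $(\cdot,a)$ followed by its sink edge;
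\item arrival $(a,a)$ of the gate ending in this phase.
\end{enumerate}
Entries that refer to a nonexistent gate are omitted.\cqed
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Construction~\ref{con:vc} takes polynomial time and has $O(k^2)$ agents. Every edge has exactly one hub as an end.

$(\Rightarrow)$ Let $a_1,\dots,a_k$ be a clique. An agent leading from $(i,h)$ to $(j,h')$ uses its vertex $(a_i,a_j)$. A probe takes its source edge in the slot of its departure and its sink edge in the slot of its arrival. The order within a slot makes all visits of the hubs disjoint, and no other vertex is shared.

$(\Leftarrow)$ The path of a gate or probe consists of its source, a hub, a middle vertex, the other hub, and its sink. By the blockers, the first hub visit lies within the start phase and the second within the end phase. No two agents have the same pair of phases, so every agent uses one of its own vertices.

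For fixed $i$, let $g_1,g_2,g_3$ be the values chosen by the three gates, and let $p$ be the value chosen by the probe from $(i,1)$ to $(i,4)$. In each phase, among gates and probes, the gate starting there visits the hub first and the gate ending there visits it last. Phases $(i,1)$, $(i,4)$, $(i,3)$, and $(i,2)$ therefore give
\[
g_1\le p\le g_3\le g_2\le g_1 .
\]
Call the common value $a_i$. A probe starting in $(i,2)$ departs between the visits of the two gates, hence in slot $a_i$. Likewise, a probe ending in $(j,3)$ arrives in slot $a_j$. So $a_i$ and $a_j$ are adjacent for all $i<j$.
\end{proof}

One hub is enough if the rest of the graph may consist of disjoint paths.

\begin{theorem}\label{thm:fan}
\tdp on subgraphs of fans is W[1]-hard with respect to~$|S|$.
\end{theorem}

We first rewrite a \clique instance $(H,k)$ with $V(H)=[n]$ and $E(H)\neq\emptyset$ as a system of inequalities. Let $N=n^2$. For each $i\in[k]$ take a variable that encodes a vertex, and for each $i<j$ a variable that encodes an ordered pair of adjacent vertices. Using fixed surjections, we let all variables range over $[N]$. Requiring each pair to agree with its two vertex variables gives equations $f(a_u)=g(a_v)$, where $a_u$ denotes the value of variable $u$. Each equation is equivalent to $f(a_u)\le g(a_v)$ together with $n+1-f(a_u)\le n+1-g(a_v)$. It thus suffices to encode $O(k^2)$ constraints of the form
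\[
f(a_u)\le g(a_v),\qquad u\ne v,\quad f,g\colon[N]\to[N].
\]
We will compare the two sides by parking two agents on a common path.

\begin{construction}\label{con:fan}
Create a hub $c$. The edge list consists of a prologue, one phase per variable, and an epilogue.

A \emph{track} is a new path $p_0\dots p_{2N+1}$ with a \emph{left} and a \emph{right} agent. On a \emph{start track}, $p_0$ is the source of the left agent and $p_{2N+1}$ is the source of the right agent. Its edges appear in the prologue, once from left to right and then once from right to left. A \emph{finish track} is defined in the same way, with sinks in place of sources and the epilogue in place of the prologue. Every terminal that is not specified by a track is a new leaf at $c$.

Each variable has three agents: an \emph{opener}, a \emph{marker}, and a \emph{closer}. It has a start track $(p_y)$ whose left agent is the closer and whose right agent is the marker. It also has a finish track $(q_y)$ whose left agent is the marker and whose right agent is the opener. Its phase lists the opener's source edge, slots $1,\dots,N$, and the closer's sink edge. Slot $a$ is
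\[
\{c,q_{2a}\},\quad \{c,p_{2a}\},\quad \{c,q_{2a-1}\},\quad \text{test edges},\quad \{c,p_{2a-1}\}.
\]

Each constraint $f(a_u)\le g(a_v)$ has two new agents on a new start track $(r_y)$. For every $a\in[N]$, append $\{c,r_{2f(a)-1}\}$ and then the left agent's sink edge to the test edges in slot $a$ of $u$. Likewise, append $\{c,r_{2g(a)}\}$ and then the right agent's sink edge to the test edges in slot $a$ of $v$.\cqed
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:fan}]
Construction~\ref{con:fan} takes polynomial time and has $O(k^2)$ agents. Since $G-c$ is a disjoint union of paths, $G$ is a subgraph of a fan. The hub separates the two terminals of each agent, so every agent visits $c$ exactly once.

The two agents of a start track must both start in the prologue, and they stay on the track until the prologue is over. They start at opposite ends and cannot pass each other. Therefore \emph{the left agent enters $c$ from a smaller index than the right agent}. Conversely, the two agents can reach any two inner vertices in this order without conflict, using one pass each, and wait there. The time-reversed statements hold for finish tracks.

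$(\Rightarrow)$ Take a satisfying assignment. For a variable with value $a$, the opener leaves $c$ to $q_{2a}$, the marker moves from $p_{2a}$ through $c$ to $q_{2a-1}$, and the closer enters $c$ from $p_{2a-1}$. The agents of the constraints use the test edges of the selected slots. All visits of $c$ are disjoint, and on every track the left agent has the smaller index.

$(\Leftarrow)$ In the phase of a variable, the opener visits $c$ first, the closer visits it last, and the marker visits it in between. The edges from $c$ to either track of the variable appear in the index order $2,1,4,3,\dots$. The closer enters $c$ later than the marker but from a smaller index, so these two agents use $p_{2a-1}$ and $p_{2a}$ for some $a$. In the same way, the marker and the opener use $q_{2a'-1}$ and $q_{2a'}$ for some $a'$. The marker enters $c$ between these two departures, so $a=a'$.

Assign the value $a$ to the variable. During its phase, $c$ is available to other agents only during the test edges of slot $a$. The agents of a constraint $f(a_u)\le g(a_v)$ must visit $c$ in the phases of $u$ and $v$, respectively, since their sink edges appear nowhere else. They thus enter $c$ from $r_{2f(a_u)-1}$ and $r_{2g(a_v)}$. Hence $2f(a_u)-1<2g(a_v)$, and the constraint holds.
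\end{proof}

The next theorem will cover all classes of unbounded treewidth.

\begin{theorem}\label{thm:planar}
\tdp on planar graphs of maximum degree three is NP-hard for $|S|=2$.
\end{theorem}

We keep the outline of the non-planar reduction of Klobas et al.~\cite{Klobas}. One agent makes two trips that must be vertex-disjoint, and a second agent prevents shortcuts from one trip to the other. To avoid crossings, we let the first trip choose a separate assignment for each clause and check that clause through its timing. The second trip forces the assignments to change monotonically. Repeating the formula then yields a consistent assignment, a device known from Lokshtanov, Marx, and Saurabh~\cite{LMS}.

\begin{construction}\label{con:planar}
Take a CNF formula with variables $x_1,\dots,x_n$. Let $C_1,\dots,C_R$ be its list of clauses repeated $n+1$ times, and let $L=nR$. The index $i=(r-1)n+h$ with $h\in[n]$ belongs to \emph{row}~$r$ and to variable $x_h$. The agents are $(s,z)$ and $(s',z')$. The underlying graph is the union of three parts.
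\begin{itemize}
\item The path $Q$ runs from $s'$ backwards through $F=f_1^1f_1^2f_1^3f_1^4f_2^1\dots f_L^4$, then forwards through $F'=g_1^1g_1^2g_1^3g_1^4g_2^1\dots g_L^4$, and ends in $z'$.
\item The \emph{first chain} has, for each $i\in[L]$, a \emph{true branch} $a_if_i^1f_i^2f_i^3f_i^4a_i'$ and a \emph{false branch} $a_ig_i^1g_i^2g_i^3g_i^4a_i'$. It also has the edges $e_i=\{a_i',a_{i+1}\}$ for $i\in[0,L]$. Here $a_0'=s$, and $a_{L+1}$ is a new vertex $c$.
\item The \emph{second chain} has, for each $i\in[L-n]$, the branches $b_if_i^2f_i^3b_i'$ and $b_ig_{i+n}^2g_{i+n}^3b_i'$. It also has the edges $\{b_i',b_{i+1}\}$ for $i\in[0,L-n]$. Here $b_0'=z$ and $b_{L-n+1}=c$.
\end{itemize}
The edge $e_i$ has the \emph{early} label $12i+1$ and, unless $n$ divides $i$, the \emph{late} label $12i+7$. A \emph{run at time~$t$} gives the five edges of a branch of the first chain the labels $t,\dots,t+4$, in order from $a_i$ to $a_i'$. Each such branch with index $i$ receives
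\begin{itemize}
\item a \emph{slow} run at time $12i+2$;
\item a \emph{fast} run at time $12i-10$, unless $i$ is the first index of its row;
\item a \emph{catch-up} run at time $12i-4$, if giving its truth value to the variable of $i$ satisfies the clause of its row.
\end{itemize}
After all these labels comes the \emph{sweep}, in which the edges of $Q$ appear one at a time from $s'$ to $z'$. Finally, the edges of the second chain appear one at a time, ordered so that every path from $c$ to $z$ in this chain has increasing labels.\cqed
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Construction~\ref{con:planar} takes polynomial time, and all degrees are at most three. For planarity, place the four sequences
\[
(s,a_1,a_1',\dots,a_L'),\qquad (F,s'),\qquad (z,b_1,b_1',\dots,b_{L-n}'),\qquad (F',z')
\]
from south to north on four meridians of a sphere, in this cyclic order. Put $c$ at the north pole, and draw $\{f_1^1,g_1^1\}$ through the south pole. Every other edge runs along a meridian between consecutive vertices or joins neighboring meridians. The edges between two neighboring meridians preserve the order, so they can be drawn without crossings.

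$(\Rightarrow)$ Given a satisfying assignment, the first agent follows its branches in the first chain. In each row it uses slow runs and late labels until it reaches the first branch that satisfies the clause. It takes the catch-up run there, and uses early labels and fast runs for the rest of the row. It then waits at $c$ while the second agent follows $Q$. In the second chain, it takes the branch through $F'$ if the variable of the index is true, and the branch through $F$ otherwise. No vertex is repeated, because $i$ and $i+n$ belong to the same variable.

$(\Leftarrow)$ Consider a non-strict solution. The second agent must follow $Q$, and it uses the only available edge at every step of the sweep. The first agent starts before the sweep and finishes after it. So throughout the sweep it waits at a vertex outside $Q$ that lies in both chains, and the only such vertex is $c$. Its path therefore uses one branch for every index of either chain.

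The branches in the first chain define one assignment per row. Suppose that $e_i$, $i\geq1$, is crossed early. Then branch $i$ was entered at time $12i-4$ or $12i-10$. In the first case, the branch satisfies the clause of the row. In the second case, $i$ is not first in its row and $e_{i-1}$ was also crossed early. The edge $e_{rn}$ has only an early label. Going backwards from it, we see that the assignment of row $r$ satisfies $C_r$.

If the true branch is used at an index $i\le L-n$, then the second trip uses $g_{i+n}^2$, so the true branch is also used at $i+n$. Each variable thus changes its value at most once over all rows. In one of the $n+1$ copies of the formula no variable changes, and the assignment used there satisfies every clause.
\end{proof}

\subsection{Hardness of \tdw}
Kunz et al.~\cite{KMZ} reduce $k$-\clique, in its multicolored form, to the strict problem on stars using $\Theta(k^2)$ agents. We need only linearly many, and our reduction works in both models.

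\begin{theorem}\label{thm:star}
\tdw on stars is W[1]-hard with respect to $|S|$. More precisely, \gt reduces to it in polynomial time with $|S|=12k+3$.
\end{theorem}

The difficulty is that a walk may use leaves intended for other agents. We arrange time as a grid in which no walk can move to an earlier row or column. An agent that starts and ends in the same row or column is then confined to it.

\begin{construction}\label{con:star}
Let $m=3k$ and $N=n^2$, and fix surjections $\sigma_{i,j}\colon[N]\to A_{i,j}$. Let $c$ be the center. The edge list consists of \emph{columns} $q=0,\dots,m+1$. Column $q$ consists of the \emph{cells} $(0,q),\dots,(m+1,q)$ in this order, followed by a blocker at $c$. For $p\in[0,m]$, a \emph{checkpoint} $(p,q)$ is inserted between cells $(p,q)$ and $(p+1,q)$. Cell $(p,q)$ has \emph{height} $p$, and checkpoint $(p,q)$ has height $p+\frac12$. Every cell and checkpoint is divided into slots $0,\dots,N+1$, which may be empty.

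Each remaining agent has a sequence of \emph{stops}, ordered by time.
\begin{itemize}
\item \emph{Guard} $p\in[0,m]$ stops at all checkpoints $(p,q)$.
\item \emph{Row agent} $p\in[m]$ stops at the cells $(p,0)$ and $(p,m+1)$, and at all cells $(p,q)$ with $q\in[m]$ and $q\not\equiv p\pmod3$.
\item \emph{Column agent} $q\in[m]$ stops at the cells $(0,q)$ and $(m+1,q)$, and at all cells $(p,q)$ with $p\in[m]$ and $p\not\equiv q\pmod3$.
\end{itemize}
A row or column agent is \emph{middle} if its index is congruent to $2$ modulo $3$, and \emph{outer} otherwise. For $i,j\in[k]$, \emph{block} $(i,j)$ consists of the cells in $[3i-2,3i]\times[3j-2,3j]$. To two consecutive stops of an agent we assign a set of slot pairs.
\begin{itemize}
\item If the stops lie in the same block, or are the first two or last two stops of a middle agent, the set is $\{(a,a)\mid a\in[N]\}$.
\item For a middle column agent going from block $(i,j)$ to block $(i+1,j)$, it contains all $(a,b)\in[N]^2$ such that the first coordinate of $\sigma_{i,j}(a)$ is at most that of $\sigma_{i+1,j}(b)$.
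\item For a middle row agent going from block $(i,j)$ to block $(i,j+1)$, it contains all $(a,b)\in[N]^2$ such that the second coordinate of $\sigma_{i,j}(a)$ is at most that of $\sigma_{i,j+1}(b)$.
\item In all other cases the set is $\{(N+1,0)\}$.
\end{itemize}
For each such pair $(a,b)$, the agent owns a new leaf. Its edge appears twice: as a \emph{departure} in slot~$a$ of the earlier stop, and as an \emph{arrival} in slot $b$ of the later stop. The terminals of the agent are also new leaves. The source edge appears once, as an arrival in slot $0$ of the first stop. The sink edge appears once, as a departure in slot $N+1$ of the last stop.

Within a slot, the arrivals of an agent precede its departures. Each stop in a block is shared by an \emph{early} and a \emph{late} agent, and within each slot the entries of the early agent come first. An outer agent is early at its first stop in a block and late at its second. For a middle agent it is the other way round. Table~\ref{tab:block} shows that these rules are consistent.\cqed
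\end{construction}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
cell & early agent & late agent & resulting inequalities\\\hline
$(2,1)$ & column 1 & row 2 & $\gamma_1\le x\le\rho_2$\\
$(2,3)$ & row 2 & column 3 & $\rho_2\le x'\le\gamma_3$\\
$(1,3)$ & column 3 & row 1 & $\gamma_3\le\rho_1$\\
$(1,2)$ & row 1 & column 2 & $\rho_1\le y\le\gamma_2$\\
$(3,2)$ & column 2 & row 3 & $\gamma_2\le y'\le\rho_3$\\
$(3,1)$ & row 3 & column 1 & $\rho_3\le\gamma_1$
\end{tabular}
\caption{The six stops of a block, in coordinates relative to the block. The last column is derived in the proof of Theorem~\ref{thm:star}.}\label{tab:block}
\end{table}

\begin{lemma}\label{lem:pinned}
In a strict solution, every guard, row agent, and column agent uses only its own leaves. Its visits of $c$ lie within its stops, with exactly one visit in each stop.
\end{lemma}
\begin{proof}
A leaf that is visited in the interior of a strict walk must be entered at its departure and left at its arrival. Leaves of guards and row agents keep the height and increase the column. Leaves of column agents keep the column and increase the height. By the blockers, every visit of $c$ lies within one column, so the height does not decrease during such a visit either.

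A guard or row agent starts and ends at the same height, so its height is constant. It therefore uses only its own leaves, and each of its visits of $c$ lies within one stop. Since its leaves join consecutive stops, it makes one visit in each of them. In particular, a guard occupies $c$ in every checkpoint.

A column agent starts and ends in the same column, so it too uses only its own leaves. All its transitions lie in cells, and it cannot wait at $c$ across a checkpoint. The claim follows as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Construction~\ref{con:star} takes polynomial time. There are $m+2$ blockers, $m+1$ guards, and $2m$ other agents, so $|S|=12k+3$.

$(\Rightarrow)$ Given a tiling, choose $h_{i,j}\in[N]$ with $\sigma_{i,j}(h_{i,j})=(a_{i,j},b_{i,j})$. Let every agent visit $c$ in each of its stops. In block $(i,j)$, all arrivals and departures take place in slot $h_{i,j}$, except that outer agents enter the block in slot $0$ and leave it in slot $N+1$. The required leaves exist by the tiling inequalities. At each shared stop the early agent departs before the late agent arrives, so the walks are temporally disjoint.

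$(\Leftarrow)$ Apply Lemma~\ref{lem:pinned} and fix a block. At each of its stops, at least one of the two agents is outer. An early outer agent arrives with the first entry of the cell, and a late outer agent departs with the last entry. In either case the visit of the early agent precedes that of the late agent.

Let $\rho_1,\rho_2,\rho_3$ and $\gamma_1,\gamma_2,\gamma_3$ be the slots of the leaves that the three row agents and the three column agents use between their two stops in the block. Let $x$ and $x'$ be the slots in which the middle row agent enters and leaves the block, and define $y$ and $y'$ likewise for the middle column agent. The order of the visits gives the inequalities in Table~\ref{tab:block}. They form a cycle, so in block $(i,j)$ all ten numbers have a common value $h_{i,j}$. The leaves that the middle agents use between neighboring blocks now certify that the pairs $\sigma_{i,j}(h_{i,j})$ form a tiling.
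\end{proof}

\section{Algorithms for \both}
Both FPT-algorithms enumerate a static walk, or \emph{route}, for each agent and then look for suitable times. For the second step we guess who goes first and move as early as possible, as in~\cite{Klobas,KMZ}. A \emph{leg} of a route is a subwalk that is a path. The \emph{intersection} of two legs is the graph of their common vertices and edges.

\begin{lemma}\label{lem:schedule}
Suppose that we are given a route for each agent, and $m$ legs that together cover every occurrence of a vertex in a route. Suppose also that the intersection of any two legs has at most $r$ components. Then we can decide whether some solution follows these routes in $2^{rm^2}$ times polynomial time.
\end{lemma}
\begin{proof}
Suppose that two agents in a solution traverse an edge $\{u,v\}$ at times $t<t'$. The corresponding visits of the first agent to $u$ and $v$ both contain $t$, and those of the second agent both contain $t'$. So the first agent precedes the second at both $u$ and $v$. It follows that \emph{two legs of different agents have the same order at all vertices of a component of their intersection}.

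Try all of the at most $2^{rm^2}$ choices of these orders. Introduce one variable per step of a route, ranging over the labels of its edge. That times increase along each route, and that visits occur in the chosen orders, is expressed by constraints of the form $t<t'$ or $t\le t'$. Any satisfying assignment is a solution, since every two visits of a vertex by different agents have been ordered.

To solve the constraints, start with the smallest label for each variable. While some constraint is violated, raise its right-hand variable to the next label, and reject this choice of orders if there is none. By induction, the current assignment is coordinatewise at most every satisfying assignment. So the procedure is correct, and it stops after polynomially many steps.
\end{proof}

\subsection{Algorithms for \tdp}
A graph with feedback edge number $f$ has path count at most $2^f$, because a path with given ends is determined by the feedback edges it uses. The next theorem therefore extends the corresponding result of~\cite{KMZ}. The extension is proper: any number of triangles sharing one vertex form a graph of path count at most four.

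\begin{theorem}\label{thm:pc}
\tdp can be solved in $2^{O(\pc(G)\cdot|S|^2)}\cdot|\TG|^{O(1)}$ time.
\end{theorem}
\begin{proof}
Let $p=\pc(G)$. The at most $p$ paths between the terminals of an agent can be listed with polynomial delay, by backtracking with a connectivity test. Try all of the at most $p^{|S|}$ combinations, and treat each route as a single leg.

Suppose that the intersection of two paths $P$ and $Q$ has $r\geq 1$ components. Between consecutive components, $Q$ contains $r-1$ subpaths that share their ends with $P$ but no edge or other vertex. Replacing the corresponding part of $P$ by any one of them gives another path with the same ends, and these paths are distinct. Hence $r\le p$, and Lemma~\ref{lem:schedule} applies.
\end{proof}

\begin{theorem}\label{thm:tw}
On graphs of treewidth at most $w\ge1$, \tdp can be solved in $|\TG|^{O(w|S|)}$ time.
\end{theorem}
\begin{proof}
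We build a binary constraint satisfaction instance with one variable per vertex. The value at $v$ states, for every agent, either that the agent avoids $v$, or which transitions it uses to enter and leave~$v$. At its source an agent has a leaving transition only, and at its sink an entering transition only. We allow only values in which the two times of each agent are correctly ordered and the visits of different agents are disjoint. There are at most $(|V|T+1)^{2|S|}$ values. For adjacent vertices $u$ and~$v$, we require that an agent leaves $u$ by $(u,v,t)$ if and only if it enters $v$ by $(u,v,t)$.

A solution clearly gives a satisfying assignment. Conversely, given such an assignment, follow the leaving transitions of an agent from its source. No vertex is repeated, since entering transitions are unique and the source has none. The resulting temporal path can end only at the sink. Finally, an instance with $n$ variables, domain size $D$, and a constraint graph of treewidth at most $w$ can be solved in $(nD)^{O(w)}$ time~\cite{Freuder}.
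\end{proof}

\subsection{Algorithm for \tdw}
\begin{theorem}\label{thm:br}
\tdw can be solved in $2^{(|S|+\br(G))^{O(|S|)}}\cdot|\TG|^{O(1)}$ time.
\end{theorem}

On a path, Kunz et al.~\cite{KMZ} bound the number of turns by tracing each turn back to the start or end of another walk. Their argument still tells us where walks turn. It no longer tells us how often, because agents may repeatedly make room for each other at a branch vertex. We bound the number of turns by shortening all walks simultaneously.

Components can be treated separately, so assume that $G$ is connected and $k=|S|\ge1$. Let $B$ consist of the terminals and all vertices whose degree is not two. Let $X$ be the set of vertices at distance at most $k$ from $B$, and call an edge with an end in $X$ a \emph{core edge}. The degrees in $B$ sum to $O(k+\br(G))$, so the number $M$ of core edges is in $O(k(k+\br(G)))$. The components of $G-X$ are paths, which we call \emph{corridors}.

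For the next two lemmas, fix a solution with the smallest total number of transitions. The first lemma adapts the argument of~\cite{KMZ}.

\begin{lemma}\label{lem:turn}
No walk has consecutive transitions $(b_1,b_0,t),(b_0,b_1,t')$ with $b_0\notin X$.
\end{lemma}
\begin{proof}
Suppose that a walk $W_0$ turns at $b_0\notin X$ in this way. Deleting the two transitions gives a shorter walk, which in addition occupies at most the vertex $b_1$, at times strictly between $t$ and $t'$. By minimality, another walk $W_1$ occupies $b_1$ at such a time. That visit lies strictly between $t$ and $t'$, since $W_0$ occupies $b_1$ at both of these times.

The vertex $b_1$ has degree two and is not a terminal, and $W_0$ occupies $b_0$ throughout $[t,t']$. So $W_1$ comes from the other neighbor $b_2$ of $b_1$ and returns to it; that is, $W_1$ turns at $b_1$. No vertex within distance $k$ of $b_0$ lies in $B$, so we can repeat this argument. We obtain visits of walks $W_0,\dots,W_k$, each lying strictly inside the time interval of the previous one. Two visits of one walk cannot be nested in this way. Hence there are $k+1$ different walks, a contradiction.
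\end{proof}

An agent that enters a corridor thus crosses it from one end to the other. We call this part of its walk a \emph{passage}. By the first paragraph of the proof of Lemma~\ref{lem:schedule}, if two different agents make passages through the same corridor, then one passage \emph{precedes} the other at all its vertices.

For $\tau\in[0,T]$, an agent with transition times $t_1,\dots,t_\ell$ is \emph{unstarted} if $\tau<t_1$ and \emph{finished} if $\tau\ge t_\ell$. Otherwise it is \emph{active}, and its \emph{current visit} is the $i$-th visit, where $t_i\le\tau<t_{i+1}$. The \emph{state} at $\tau$ records:
\begin{itemize}
\item which agents are unstarted and which are finished;
\item for each active agent, its current vertex if this lies in $X$, and otherwise the corridor and direction of its current passage;
\item for each corridor, the order along it of the agents currently in it.
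\end{itemize}
There are at most $O(M)^k\cdot k!$ states.

\begin{lemma}\label{lem:state}
If the states at times $\tau<\tau'$ are equal, then no core edge is traversed at a time in $[\tau+1,\tau']$.
\end{lemma}
\begin{proof}
Consider an agent that is active at $\tau$, with current vertex $v$. We define a \emph{target visit} of this agent to $v$. If $v\in X$, it is the current visit at $\tau'$. Otherwise it is the visit to $v$ in the passage that is current at $\tau'$. The target visit equals the current visit at $\tau$ or comes later in the walk. Delete all transitions between these two visits, and call the resulting visit \emph{merged}.

Do this for all active agents. The other agents have no transitions in $[\tau+1,\tau']$ and stay unchanged. We obtain temporal walks between the same terminals, and every traversal of a core edge in $[\tau+1,\tau']$ has been deleted. By minimality, it suffices to show that the new walks are temporally disjoint.

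Merged visits take place at different vertices, and all other visits occur in the old solution. So consider the merged visit of an agent $i$ to $v$, and a surviving unmerged visit $J$ of an agent $j\neq i$ to~$v$. If $J$ ends by time $\tau$, then it precedes the current visit of $i$ at $\tau$, and there is no conflict. Otherwise, either $j$ is unstarted at $\tau'$, or $J$ comes after the target visit of $j$. We show that in the old solution $J$ comes after the target visit of $i$, which again rules out a conflict.

If $v\in X$, then $J$ starts after $\tau'$. The target visit of $i$ contains $\tau'$, so $J$ comes after it.

If $v$ lies in a corridor, then $J$ belongs to a passage $\gamma$ that is current at $\tau'$ or starts after $\tau'$. Let $\beta$ be the passage of $i$ that is current at $\tau'$, and suppose that $\gamma$ precedes $\beta$. Then $\gamma$ left the first vertex of $\beta$ before time $\tau'$. So $\gamma$ is current at $\tau'$, and that vertex is not its last one. The two passages therefore have the same direction, and $j$ is ahead of $i$ at $\tau'$. Since the states are equal, $j$ is also ahead of $i$ at $\tau$. But then $\gamma$ visits $v$ before the target visit of $j$, contrary to our assumption on $J$. Hence $\beta$ precedes $\gamma$, as required.
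\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
Consider a solution with the fewest transitions. By Lemma~\ref{lem:state}, the time steps at which core edges are traversed have pairwise different states. No walk traverses an edge twice in one time step, since otherwise we could delete a closed subwalk within that step. Each walk therefore traverses core edges at most
\[
\Lambda=M\cdot O(M)^k\cdot k!
\]
times. By Lemma~\ref{lem:turn}, the sequence of these traversals, with their directions, determines its route.

Enumerate the at most $(2M+1)^{k\Lambda}$ choices of such sequences, and discard those that do not describe routes between the terminals. Use the single traversals of core edges and the passages as legs. There are at most $2k\Lambda$ legs, they cover all occurrences of vertices, and the intersection of any two of them is empty or connected. Lemma~\ref{lem:schedule} gives the claimed running time.
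\end{proof}

\section{Classification of \both}
We now show that the algorithms and reductions together cover every class closed under topological minors.

\begin{theorem}\label{thm:paths}
Let $\C$ be closed under topological minors, and consider \tdp on $\C$ with parameter $|S|$.
\begin{enumerate}
\item If $\C$ has bounded path count, then the problem is fixed-parameter tractable.
\item If $\C$ has unbounded path count and bounded treewidth, then it is W[1]-hard and in XP.
\item If $\C$ has unbounded treewidth, then it is NP-hard for $|S|=2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:walks}
Let $\C$ be closed under topological minors, and consider \tdw on $\C$ with parameter $|S|$.
\begin{enumerate}
\item If $\C$ has bounded branching, then the problem is fixed-parameter tractable.
\item Otherwise it is W[1]-hard and in XP. Moreover, an $f(|S|)\cdot|\TG|^{o(|S|)}$-time algorithm for it, with $f$ computable, would solve $k$-\clique in $f'(k)\cdot n^{o(k)}$ time for some computable $f'$.
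\end{enumerate}
\end{theorem}

The proofs rest on two Ramsey-type lemmas in the spirit of the star-comb lemma~\cite{Diestel}. Both use the following count.
\begin{itemize}
\item[$(*)$] Let $U$ be a rooted tree of maximum degree at most $\Delta$, and let $Y\subseteq V(U)$ contain its root and its branch vertices. If no path from the root contains more than $h$ vertices of $Y$, then $|Y|\le1+\Delta+\dots+\Delta^{h-1}$.
\end{itemize}
Apply $(*)$ to a breadth-first search tree of a connected graph, rooted at a branch vertex, with $Y$ the set of branch vertices of the graph. This gives:
\begin{itemize}
\item[$(**)$] For all $\Delta$ and $h$, every graph of maximum degree at most $\Delta$ and sufficiently large branching has an induced path containing at least $h$ branch vertices.
\end{itemize}

\begin{lemma}\label{lem:ramseywalks}
For every $n$, each graph of sufficiently large branching contains $K_{1,n}$ or the comb of order $n$ as a topological minor.
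\end{lemma}
\begin{proof}
We may assume that all degrees are less than $n$. By $(**)$ there is an induced path with $n^2$ branch vertices. Each of them has a neighbor outside the path, and each outside vertex is adjacent to fewer than $n$ of them. So $n$ of them have distinct outside neighbors, which gives a subdivided comb.
\end{proof}

\begin{lemma}\label{lem:ramseypaths}
For every $n$, each graph of sufficiently large path count contains $K_{2,n}$, the fan of order~$n$, or the necklace of order $n$ as a topological minor.
\end{lemma}
\begin{proof}
Let $s$ and $z$ be joined by many paths, and let $H$ be the union of these paths and the edge $\{s,z\}$. As a union of cycles through one edge, $H$ is $2$-connected. Its feedback edge number is at most $1+\br(H)/2$, so $\br(H)$ is large. Deleting an edge from a subdivision of one of the three graphs of order $2n+1$ leaves a graph that contains a subdivision of the same type of order $n$. The added edge is therefore harmless, and it suffices to find one of the three graphs in $H$ for any prescribed $n\ge3$.

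Suppose first that $H$ has a vertex $c$ whose degree is sufficiently large in terms of $n$. Let $U$ be a minimal subtree of $H-c$ that contains all neighbors of $c$. Every leaf of $U$ is a neighbor of $c$. If $U$ has a vertex of degree at least $n$, we obtain a subdivision of $K_{2,n}$. Otherwise, $(*)$ gives a path in $U$ through $n$ vertices that are neighbors of $c$ or branch vertices of $U$. Each of them reaches $c$ directly or through its own subtree hanging off the path. This is a subdivided fan.

Now suppose that the maximum degree $\Delta$ of $H$ is bounded in terms of $n$. By $(**)$ there is an induced path $P$ with many branch vertices. An \emph{ear} is a path in $H'=H-E(P)$ that has two distinct ends on $P$ and no other vertex on $P$. By $2$-connectivity, every branch vertex on $P$ is an end of an ear. Gallai's theorem~\cite{Gallai} states that, for every $q$, there are either $q$ vertex-disjoint ears or a set $Z$ of at most $2q-2$ vertices that meets all ears. In the second case, each component of $H'-Z$ has at most one vertex of $P$, and each branch vertex on $P$ lies in $Z$ or in a component adjacent to $Z$. Then $P$ has at most $(\Delta+1)(2q-2)$ branch vertices. We may therefore assume that there are as many disjoint ears as we wish.

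The \emph{span} of an ear is the subpath of $P$ between its ends. By Ramsey's theorem, there are $2n$ disjoint ears whose spans are pairwise disjoint, pairwise nested, or pairwise crossing. In the first case, these ears and $P$ contain a subdivided necklace. In the other two cases, number the ears by their left ends. All left ends come before all right ends, and the right ends occur in increasing or in decreasing order. For each $i\in[n]$, join ears $2i-1$ and $2i$ by the subpath of $P$ between their right ends. We obtain $n$ disjoint ears, with disjoint spans, of the subpath of $P$ between the first and last left end. This again gives a subdivided necklace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
The first statement follows from Theorem~\ref{thm:pc}. If the path count is unbounded, then by Lemma~\ref{lem:ramseypaths} the class contains all graphs $K_{2,n}$, all fans, or all necklaces, together with their subgraphs. Theorem~\ref{thm:vc}, \ref{thm:fan}, or~\ref{thm:line}, respectively, gives W[1]-hardness. For bounded treewidth, Theorem~\ref{thm:tw} gives membership in XP.

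If the treewidth is unbounded, then every planar graph is a minor of a member of $\C$~\cite{RS86}. A minor of maximum degree at most three is also a topological minor~\cite[Section~1.7]{Diestel}. So $\C$ contains all planar graphs of maximum degree three, and Theorem~\ref{thm:planar} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walks}]
The first statement follows from Theorem~\ref{thm:br}. If the branching is unbounded, then by Lemma~\ref{lem:ramseywalks} the class contains all stars or all subgraphs of combs. Theorem~\ref{thm:star} or Theorem~\ref{thm:line} then yields a polynomial-time reduction from $k$-\clique with $|S|\in O(k)$, which proves both lower bounds.

An XP-algorithm with exponent $O(|S|)$ for the non-strict model is given in~\cite{Klobas}. In the strict model, it suffices to compute, one time step after another, which of the at most $(|V|+2)^{|S|}$ tuples of agent locations are reachable. Here a location is a vertex, ``unstarted'', or ``finished''.
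\end{proof}

\section{Conclusion}
For classes closed under topological minors, and assuming $\mathrm{FPT}\ne\mathrm{W[1]}$, we have identified all obstacles to fixed-parameter tractability in the number of agents. For paths they are the graphs $K_{2,n}$, fans, and necklaces. For walks they are stars and combs. The answer is the same in the strict and the non-strict model.

Closure under subgraphs alone would not be enough for Theorem~\ref{thm:walks}. Write the running time in Theorem~\ref{thm:br} as $f(|S|+\br(G))\cdot|\TG|^{O(1)}$ with $f$ nondecreasing. For each $h$, subdivide every edge of the comb of order $h$ exactly $f(6h)$ times, and take all subgraphs. This class has unbounded branching. Yet the algorithm runs in FPT time on it, because $f(|S|+3h)\le f(2|S|)+f(6h)$ and a component with two branch vertices has at least $f(6h)$ vertices.

Two quantitative questions remain.
\begin{itemize}
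\item Can the doubly exponential dependence on $|S|$ in Theorem~\ref{thm:br} be made singly exponential?
\item Do the problems in Theorems~\ref{thm:vc} and~\ref{thm:fan} admit reductions from $k$-\clique with only $O(k)$ agents?
\end{itemize}

\end{document}
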